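\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Kummer congruences and Kontsevich numbers]{Kummer congruences for curve counts and prime divisors of Kontsevich numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the number $N_d$ of rational plane curves of degree $d$ through $3d-1$ general points, we prove that a prime $p$ divides $N_d$ for all large $d$ if and only if $p\equiv2\pmod 3$. For these primes the $p$-adic valuation of $N_d$ grows at least linearly.
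The proof rests on a Kummer-type congruence for the genus zero Gromov--Witten invariants of a projective space of any dimension, which exchanges $p^2$ incidence conditions for $p$ conditions.
For each fixed genus and all but finitely many primes, we obtain the same congruences modulo $p$ for plane curves of that genus.
Finally, we show that for $p\equiv1\pmod3$ the sequence $N_d$ is eventually periodic modulo $p$ and is not eventually zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The numbers $N_d$ of rational curves of degree $d$ through $3d-1$ general points of the complex projective plane are the basic example of Gromov--Witten invariants. They are determined by $N_1=1$ and Kontsevich's recursion \cite{KM,RT}
\begin{equation}\label{eq:rec}
N_d=\sum_{\substack{i+j=d\\ i,j\ge1}}N_iN_j\,i^2j\left(j\binom{3d-4}{3i-2}-i\binom{3d-4}{3i-1}\right).
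\end{equation}
Their growth has been studied since the work of Di Francesco and Itzykson \cite{DI}; see also \cite{Zi}.

Much less is known about their arithmetic. Congruences modulo powers of $2$, modulo $3$ and modulo $5$ have been derived directly from \eqref{eq:rec}, and patterns for some larger primes have been observed numerically.\footnote{We recall these results from an earlier note, for which we are unable to give a precise reference. We claim no novelty for the statements about $N_d$ at $p=2,3$, or for its vanishing modulo $5$.}
In particular, $2$ and $5$ divide $N_d$ for all large $d$, while $3$ does not. This raises the question of which primes have that property, and of what happens for the remaining ones.

The classical model for an answer is the family of Kummer congruences for Bernoulli numbers, together with Carlitz's analogues for the Taylor coefficients of elliptic functions \cite{Ca}. Behind these lies an algebraic group, on which the $p$-th power of an invariant derivation is a multiple of that derivation. The generating series of the $N_d$ is governed instead by a sixth Painlev\'e equation \cite{Ma}, and this argument does not apply to it. Denominators of solutions of such nonlinear equations are studied by Lam and Litt \cite{LL}.

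On the other hand, the linear differential equation of small quantum cohomology has a rich structure in characteristic $p$. Seidel and Wilkins showed that quantum Steenrod operations are covariantly constant \cite{SW}, and Lee and Chen related these operations to the $p$-curvature of the quantum connection \cite{Le,Ch}.

\subsection{Main results}
We answer the above question for every prime, by using the $p$-curvature to control the derivatives of the big quantum product.

\begin{theorem}\label{thm:main}
A prime $p$ divides $N_d$ for all sufficiently large $d$ if and only if $p\equiv2\pmod3$. More precisely, the following holds, where $m\ge1$ is arbitrary.
\begin{enumerate}
\item Let $p\equiv2\pmod3$. Then $p^{\lceil m/2\rceil}$ divides $N_d$ whenever $3d-4\ge mp^2$. If $p$ is odd, then $p$ divides $N_d$ for all $d\ge(p^2+2)/3$.
\item Let $p=6f+1$, put $T=p(p-1)/3$, and let $\kappa$ be an integer with
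\[
\kappa\equiv(-1)^{f+1}\frac{(3f)!}{\big(f!\,(2f)!\big)^3}\pmod p .
\]
Then $N_{d+T}\equiv\kappa N_d\pmod p$ for all $d>p/3$, and $p\nmid N_d$ for some such $d$. Moreover, whenever $3d-4\ge mp$,
\[
\sum_{k=0}^m\binom mk(-\kappa)^{m-k}N_{d+kT}\equiv0\pmod{p^{\lceil m/2\rceil}} .
\]
\item For all $d\ge1$ we have $dN_d\equiv(-1)^{d-1}d^{d-2}\pmod3$.
\end{enumerate}
\end{theorem}

Since $\kappa$ is prime to $p$, the first assertion follows from items (1)--(3).

The congruences in (1) and (2) are special cases of a congruence for the counts of rational curves in $\PP^r$ meeting general linear subspaces, valid for every $r\ge2$ (see Theorem \ref{thm:kummer}). It implies that these counts tend to zero $p$-adically when $r+1$ is prime and $p\ge r$ is a primitive root modulo $r+1$ (see Corollary \ref{cor:primitive}). For plane curves of positive genus, see Proposition \ref{prop:genus}.

The $p$-curvature and its flatness are classical \cite{Ka}, and their use in quantum cohomology comes from the works cited above. Our proofs do not require the construction of quantum Steenrod operations. In genus zero, the only geometric input is the list of standard facts in Section \ref{sec:product}.

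\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the notation, the quantum product, and the differential ring in which we work.
In Section \ref{sec:kummer} we prove the Kummer congruences for projective spaces.
Section \ref{sec:plane} applies them to the plane, where we compute the multiplier $\kappa$ and treat positive genus.
In Section \ref{sec:negative} we show that eventual divisibility fails for every prime $p\not\equiv2\pmod3$, which completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{sec:notation}
{\bf(1)} We fix an integer $r\ge2$, put $n=r+1$, and fix a prime $p$ not dividing $n$. Let $\Lambda=\Z_{(p)}[q^{\pm1}]$. For a rational function $g(x)$, we write $[x^{-1}]g$ for the coefficient of $x^{-1}$ in its expansion at infinity. This is the sum of the residues of $g$ at its finite poles. Put
\[
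\pi_N(x)=\prod_{i=0}^{N-1}\big(x-\lfloor i/n\rfloor\big),\qquad N\ge0 .
\]
The $\pi_N$ form a basis of the polynomial ring. The coefficient of $\pi_N$ in a polynomial $g$ equals $[x^{-1}](g/\pi_{N+1})$.

\smallskip
{\bf(2)} Let $\HH$ be the ring of formal series
\[
\sum_{m_2,\dots,m_r\ge0}\lambda_{m_2,\dots,m_r}\frac{t_2^{m_2}}{m_2!}\cdots\frac{t_r^{m_r}}{m_r!},\qquad\lambda_{m_2,\dots,m_r}\in\Lambda .
\]
We denote by $g(0)\in\Lambda$ the value of $g\in\HH$ at $t=0$. The ring $\HH$ carries the commuting derivations
\[
D_0=0,\qquad D_1=q\,\partial/\partial q,\qquad D_a=\partial/\partial t_a\quad(2\le a\le r).
\]
We set $\deg q=n$ and $\deg t_a=1-a$. Then $D_a$ has degree $a-1$, and the Euler derivation
\[
E=nD_1+\sum_{a=2}^r(1-a)\,t_aD_a
\]
multiplies a homogeneous element by its degree.

\smallskip
{\bf(3)} Let $\delta$ be a derivation of a commutative $\F_p$-algebra. An additive operator $K$ on a module over this algebra \emph{lies over} $\delta$ if $K(gv)=\delta(g)v+gK(v)$. By the Leibniz formula, $\delta^p$ is again a derivation and $K^p$ lies over $\delta^p$.

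\subsection{The quantum product}\label{sec:product}
We recall the genus zero theory of $\PP^r$; see \cite{KM,FP}. Let $H^0=1,H^1=H,\dots,H^r$ be the powers of the hyperplane class in ordinary cohomology, with $H^k=0$ for $k>r$.

For $d\ge1$, the invariants $\langle H^{a_1},\dots,H^{a_s}\rangle_d$ are integers. If all $a_i\ge2$, they count rational curves of degree $d$ meeting general linear subspaces of codimensions $a_i$. An insertion of $H$ multiplies the invariant by $d$, and an insertion of $1$ makes it zero. We use the convention that the bracket is zero for $d\le0$, and we write $\gamma^{\times k}$ for $k$ insertions of $\gamma$.

The series
\[
\Gamma=\sum_{d\ge1}\ \sum_{m_2,\dots,m_r}\big\langle(H^2)^{\times m_2},\dots,(H^r)^{\times m_r}\big\rangle_d\ q^d\,\frac{t_2^{m_2}}{m_2!}\cdots\frac{t_r^{m_r}}{m_r!}
\]
belongs to $\HH$ and is homogeneous of degree $3-r$. The big quantum product
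\[
H^a*H^b=H^{a+b}+\sum_{c=0}^r(D_aD_bD_c\Gamma)\,H^{r-c}
\]
is commutative and associative, with unit $1$. It is graded if we put $\deg H^a=a$.

Let $C_a$ be the matrix of $H^a*$ in the basis $1,H,\dots,H^r$. Then
\begin{equation}\label{eq:flat}
[C_a,C_b]=0,\qquad D_aC_b=D_bC_a,\qquad C_a1=H^a .
\end{equation}
At $t=0$ we obtain the small quantum product, so that
\begin{equation}\label{eq:small}
C_a(0)=C_1(0)^a\quad(0\le a\le r),\qquad C_1(0)^n=q .
\end{equation}

\subsection{The differential ring}\label{sec:ring}
To reach higher powers of $p$, we work in a ring that retains more information than the reduction of our series modulo $p\HH$.

\begin{definition}
Let $R\subset\HH$ be the $\Lambda$-subalgebra generated by $t_2,\dots,t_r$ and all $D_{c_1}\cdots D_{c_s}\Gamma$ with $s\ge3$. Put
\[
\mathfrak c=\{g\in R\ :\ g(0)=0\text{ and }D_cg\in pR\text{ for all }c\}.
\]
Let $I\subset R$ be the ideal generated by $\mathfrak c$, and let $A=R/(pR+I)$.
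\end{definition}

The ring $R$ is graded and stable under the $D_c$. The set $\mathfrak c$ contains the homogeneous components of each of its elements. Thus $pR+I$ is a homogeneous ideal stable under the $D_c$, and both the grading and the derivations descend to $A$.

Evaluation at $t=0$ gives a decomposition $A=\F_p[q^{\pm1}]\oplus\mathfrak n$, where $\mathfrak n$ is an ideal. If $g\in R$ and $g(0)=0$, then $g^p\in\mathfrak c$. Hence
\begin{equation}\label{eq:nil}
g^p=0\qquad\text{for all }g\in\mathfrak n .
\end{equation}

Every element of $\mathfrak c$ lies in $p\HH$. Consequently, the image $\bar A$ of $R$ in $\HH/p\HH$ is a quotient of $A$ by a homogeneous ideal stable under the $D_c$.

Denote by $\QQ$ the free $A$-module with basis $1,H,\dots,H^r$, equipped with the product $*$. Put $P=C_1^p\in\End_A\QQ$.

\begin{lemma}\label{lem:frob}
Elements of $\QQ$ that agree at $t=0$ have the same $p$-th power. In particular, $C_a^p=P^a$ and $P^n=q^p$. The operators $1,P,\dots,P^r$ form an $A$-basis of the algebra of multiplication operators of $\QQ$, and $\tr P^k=0$ if $n\nmid k$.
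\end{lemma}

\begin{proof}
The $p$-th power map of $\QQ$ is additive, and it kills $\mathfrak n\QQ$ by \eqref{eq:nil}. This proves the first claim, and the second follows from \eqref{eq:small}.

Let $\xi=P1$ be the $p$-th power of $H$ in $\QQ$. Since $p$ is prime to $n$, the elements $1,\xi,\dots,\xi^r$ coincide modulo $\mathfrak n$ with $1,H,\dots,H^r$, up to order and powers of $q$. They form a basis of $\QQ$, because $\mathfrak n$ consists of nilpotent elements. In this basis, $P$ is the companion matrix of $\lambda^n-q^p$.
\end{proof}

\section{Kummer congruences}\label{sec:kummer}

This section compares the invariants of $\PP^r$ containing $p^2$ equal insertions with those containing $p$ equal insertions.

\begin{definition}\label{def:kappa}
For $2\le a\le r$, define integers $e=e(a)$, $b=b(a)$ and $\kappa_a$ by
\[
(a-1)p+1=ne+b,\quad 0\le b\le r,\qquad\qquad
\kappa_a=-[x^{-1}]\,\frac{(x^p-x)^a}{\pi_{(a-1)p+2}(x)} .
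\]
\end{definition}

We have $b\ne1$, since $n$ does not divide $(a-1)p$.

\begin{theorem}\label{thm:kummer}
Let $p\ge r$ be a prime not dividing $r+1$, let $2\le a\le r$, and let $\kappa$ be an integer congruent to $\kappa_a$ modulo $p$. For any $m\ge1$, any $d$, and any $\gamma_1,\dots,\gamma_s\in\{H,\dots,H^r\}$ with $s\ge3$, the integer
\[
\sum_{k=0}^m\binom mk(-\kappa)^k\Big\langle(H^a)^{\times(m-k)p^2},(H^b)^{\times kp},\gamma_1,\dots,\gamma_s\Big\rangle_{d-kep}
\]
is divisible by $p^{\lceil m/2\rceil}$.
\end{theorem}

\begin{proof}
Write $\gamma_i=H^{c_i}$ and put
\begin{equation}\label{eq:delta}
\delta_a=D_a^{p^2}-\kappa q^{ep}D_b^p .
\end{equation}
Since $a,b\ne1$, the two summands commute. The integer in question is therefore the coefficient of $q^d$ in $(\delta_a^mD_{c_1}\cdots D_{c_s}\Gamma)(0)$. In Proposition \ref{prop:delta} we show that $\delta_a$ induces zero on $A$. Lemma \ref{lem:lift} then gives the required power of $p$.
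\end{proof}

Let $z$ be a variable of degree $1$. Derivations of $A$ act on $\QQ[z^{\pm1}]$ through the coordinates in the basis $z^jH^c$. The operators of the quantum connection are
\[
\nabla_c=D_c+z^{-1}C_c,\qquad0\le c\le r .
\]
They commute by \eqref{eq:flat}, and $\nabla_c$ has degree $c-1$.

Let $N=p$ or $N=p^2$. Since $\nabla_c^N$ lies over $D_c^N$, the difference of these two operators is $A[z^{\pm1}]$-linear. Evaluating it on the basis vectors gives
\begin{equation}\label{eq:power}
\nabla_c^N=D_c^N+z^{-1}\big(D_c^{N-1}C_c\big)+\dots+z^{-N}C_c^N ,
\end{equation}
where the omitted terms involve only $z^{-2},\dots,z^{-N+1}$. The coefficient of $z^{-1}$ kills the vector $1$, because $C_c1=H^c$ has constant coordinates.

We start with the small quantum connection. Let $\vartheta=zD_1+C_1(0)$ act on the free $\F_p[q^{\pm1},z^{\pm1}]$-module with basis $1,\dots,H^r$. Since $D_1^p=D_1$ on $\F_p[q^{\pm1}]$, the operator $\Psi_0=\vartheta^p-z^{p-1}\vartheta$ is linear.

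\begin{lemma}\label{lem:small}
The characteristic polynomial of $\Psi_0$ is $\lambda^n-q^p$. For $2\le a\le r$, the coefficient of $z^{p-1}$ in $\Psi_0^a1$ is $-\kappa_aq^eH^b$.
\end{lemma}

\begin{proof}
We have $\vartheta^c1=H^c$ for $c\le r$, and $\vartheta^n1=q$. We also have $(\vartheta-jz)q^j=q^j\vartheta$ as operators. Induction on $k$ gives
\begin{equation}\label{eq:newton}
(\vartheta-kz)^c\prod_{j=0}^{k-1}(\vartheta-jz)^n\,1=q^kH^c,\qquad k\ge0,\quad0\le c\le r .
\end{equation}
As $\Psi_0=\prod_{j=0}^{p-1}(\vartheta-jz)$, we obtain $\Psi_0^n1=q^p$. The operators $\Psi_0$ and $q^p$ commute with $\vartheta$, so $\Psi_0^n=q^p$ on every basis vector. The polynomial $\lambda^n-q^p$ is irreducible over $\F_p(q,z)$, because $\gcd(n,p)=1$. It is therefore the characteristic polynomial.

Now expand $(x^p-x)^a=\sum_Ng_N\pi_N(x)$. By \eqref{eq:newton},
\[
\Psi_0^a1=\sum_{k\ge0}\sum_{c=0}^rg_{nk+c}\,z^{ap-nk-c}q^kH^c .
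\]
The power $z^{p-1}$ corresponds to $(k,c)=(e,b)$. By Section \ref{sec:notation}(1), we have $g_{ne+b}=-\kappa_a$.
\end{proof}

\begin{lemma}\label{lem:psi}
The operator $\Psi=z^p(\nabla_1^p-\nabla_1)$ on $\QQ[z^{\pm1}]$ is $A[z^{\pm1}]$-linear, homogeneous of degree $p$, and commutes with all $\nabla_c$. It is a polynomial in $z$ of degree at most $p-1$ with constant term $P$. It specializes to $\Psi_0$ at $t=0$, and $\Psi^n=q^p$.
\end{lemma}

\begin{proof}
We first work over $R/pR$, where $E^p=E$. The summands of $E$ commute, and
\[
(t_aD_a)^p-t_aD_a=\prod_{j=0}^{p-1}(t_aD_a-j)=t_a^pD_a^p .
\]
Hence $n(D_1^p-D_1)=\sum_{a\ge2}(a-1)t_a^pD_a^p$. It follows that
\[
\widehat\Psi=z^p\Big(\nabla_1^p-\nabla_1-\sum_{a=2}^r\frac{a-1}n\,t_a^p\,\nabla_a^p\Big)
\]
is linear over $(R/pR)[z^{\pm1}]$. It commutes with all $\nabla_c$ and specializes to $\Psi_0$ at $t=0$. Over $A$ it becomes $\Psi$, by \eqref{eq:nil}.

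The commutation relation reads $D_c\widehat\Psi=z^{-1}[\widehat\Psi,C_c]$. By Jacobi's formula,
\[
D_c\det(\lambda-\widehat\Psi)=-z^{-1}\tr\Big(\operatorname{adj}(\lambda-\widehat\Psi)\,[\widehat\Psi,C_c]\Big)=0 .
\]
Thus, if $g\in R$ lifts a coefficient of $\det(\lambda-\widehat\Psi)$ with respect to $\lambda$ and $z$, then $D_cg\in pR$ for all $c$. Also $D_1(g(0))=(D_1g)(0)\in p\Lambda$, so $g-g(0)\in\mathfrak c$. Therefore $\Psi$ has the same characteristic polynomial over $A$ as $\Psi_0$. Lemma \ref{lem:small} and the Cayley--Hamilton theorem give $\Psi^n=q^p$.

The assertions on the dependence on $z$ follow from \eqref{eq:power}.
\end{proof}

The next lemma shows that a symmetry of the quantum connection cannot have a pole of order strictly between $1$ and $p$.

\begin{definition}
An operator $K$ on $\QQ[z^{\pm1}]$ is \emph{admissible} if it commutes with all $\nabla_c$, is homogeneous of degree divisible by $p$, and is a finite sum
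\[
K=\delta+\sum_jz^jB_j,\qquad B_j\in\End_A\QQ ,
\]
where $\delta$ is a derivation of $A$ commuting with all $D_c$.
\end{definition}

\begin{lemma}\label{lem:pole}
Let $K$ be admissible, with $B_j=0$ for $j\le-p$.
\begin{enumerate}
\item We have $B_j=0$ for $j\le-2$, and $B_{-1}$ is the operator of multiplication by $B_{-1}1$.
\item If $\delta C_c=0$ for all $c$, then $B_{-1}=0$.
\end{enumerate}
The same holds with $A$ replaced by $\bar A$.
\end{lemma}

\begin{proof}
The coefficient of $z^j$ in $[\nabla_c,K]=0$ gives
\begin{equation}\label{eq:coeff}
D_cB_j+[C_c,B_{j+1}]=\begin{cases}\delta C_c,&j=-1,\\0,&j\ne-1.\end{cases}
\end{equation}
Suppose that $1\le s\le p-1$ and that $B_j=0$ for $j<-s$. Taking $j=-s-1$, we see that $B_{-s}$ commutes with all $C_c$. Hence $B_{-s}H^c=C_cB_{-s}1$, so $B_{-s}$ is multiplication by $B_{-s}1$. By Lemma \ref{lem:frob}, we can write
\[
B_{-s}=\sum_{i=0}^rg_iP^i ,
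\]
where $g_i\in A$ is homogeneous of degree $\deg K+s-ip\equiv s\pmod p$.

Assume in addition that $s\ge2$, or that all $\delta C_c$ vanish. We claim that $B_{-s}=0$. By \eqref{eq:coeff}, the matrix $D_cB_{-s}$ is a commutator with $C_c$. So is $D_c(P^i)$, as we see by applying \eqref{eq:coeff} with $j=0$ to the operator $\Psi^i$. Thus $\sum_i(D_cg_i)P^i$ is a commutator with $C_c$. Since $P$ commutes with $C_c$, we get
\[
\sum_{i=0}^r(D_cg_i)\tr P^{i+k}=0\qquad\text{for all }k\ge0 .
\]
Choosing $k=n-i$ and using Lemma \ref{lem:frob}, we obtain $nq^pD_cg_i=0$. So $D_cg_i=0$ for all $c$ and $i$. Then $sg_i=Eg_i=0$, and $g_i=0$ because $p\nmid s$. This proves the claim.

Both items follow by descending induction on $s$. The argument applies without change over $\bar A$.
\end{proof}

\begin{lemma}\label{lem:L}
For $2\le a\le r$, the operator $L_a=\nabla_a^p-z^{-p}\Psi^a$ is admissible and has the form
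\[
L_a=D_a^p+z^{-1}W_a+(\text{nonnegative powers of }z),
\]
where $W_a$ is multiplication by an element $w_a\in\QQ$ with $w_a(0)=\kappa_aq^eH^b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}, $L_a$ is admissible of degree $p(a-1)$. It contains no power of $z$ below $z^{-p}$, and its coefficient at $z^{-p}$ is $C_a^p-P^a=0$. Lemma \ref{lem:pole}(1) gives the stated form.

The coefficient of $z^{-1}$ in $\nabla_a^p$ kills $1$. Hence $w_a=W_a1$ is minus the coefficient of $z^{p-1}$ in $\Psi^a1$. Its value at $t=0$ is given by Lemma \ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:delta}
If $p\ge r$, then the operator $\delta_a$ of \eqref{eq:delta} induces zero on $A$.
\end{proposition}

\begin{proof}
Consider
\[
K=L_a^p-\kappa q^{ep}\nabla_b^p .
\]
Both terms have degree $p^2(a-1)$, and $q^{ep}$ is killed in $A$ by all $D_c$. So $K$ is admissible and lies over the derivation $\delta_a$. Write $K=\delta_a+\sum_jz^jB_j$. We bound the exponents $j$ from both sides.

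By Lemma \ref{lem:L}, the operator $L_a^p$ contains no power of $z$ below $z^{-p}$, and its coefficient at $z^{-p}$ is $W_a^p$. By Lemma \ref{lem:frob}, we have $W_a^p=\kappa q^{ep}C_b^p$. Comparing with \eqref{eq:power}, we get $B_j=0$ for $j\le-p$. Lemma \ref{lem:pole}(1) now shows that $B_j=0$ for $j\le-2$, and that $B_{-1}$ is multiplication by $B_{-1}1$.

On the other hand, $\nabla_a$ and $\Psi$ commute, so
\[
K=\nabla_a^{p^2}-\kappa q^{ep}\nabla_b^p-z^{-p^2}\Psi^{ap}.
\]
Since $\Psi^n=q^p$, the operator $\Psi^{ap}$ is a power of $q$ times $\Psi^i$ for some $0\le i\le r$. Its degree in $z$ is thus at most $r(p-1)\le p^2-2$. So the last term contains only powers $z^j$ with $j\le-2$. Applying \eqref{eq:power} to the first two terms, we find that $B_j=0$ for $j\ge0$ and that $B_{-1}1=0$.

It follows that all $B_j$ vanish, that is, $K=\delta_a$. Equation \eqref{eq:coeff} gives $\delta_aC_c=0$ for all $c$. Since $\delta_a$ commutes with the $D_c$ on $A$, it kills every $D_{c_1}\cdots D_{c_s}\Gamma$ with $s\ge3$. It also kills $t_2,\dots,t_r$, and it kills $q$ because $a,b\ne1$. Being a derivation, it is zero on $A$.
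\end{proof}

It remains to pass from $A$ to congruences modulo powers of $p$.

\begin{lemma}\label{lem:lift}
Let $\eta_1,\dots,\eta_m$ be polynomials in $D_2,\dots,D_r$ with coefficients in $\Lambda$, each inducing zero on $A$. Then $(\eta_1\cdots\eta_mg)(0)\in p^{\lceil m/2\rceil}\Lambda$ for all $g\in R$.
\end{lemma}

\begin{proof}
Consider the ideals $R_k=\sum_{2i+j\ge k}p^iI^j$. They satisfy $R_0=R$, $R_1=pR+I$ and $R_kR_l\subset R_{k+l}$.

The ideal $R_k$ is additively spanned by the elements $p^ixg$, where $g\in R$, the factor $x$ is a product of $j$ elements of $\mathfrak c$, and $2i+j\ge k$. If $j\ge1$, then $D_cx\in pI^{j-1}\subset R_{j+1}$, and if $j=0$, then $D_cx=0$. Hence every $R_k$ is stable under the $D_c$, and all derivatives of $x$ of positive order lie in $R_{j+1}$.

Let $\eta$ be one of the given operators. The Leibniz formula gives $\eta(xg)\equiv x\,\eta(g)\pmod{R_{j+1}}$, and $\eta(g)\in R_1$ by assumption. Thus $\eta R_k\subset R_{k+1}$, and so $\eta_1\cdots\eta_mg\in R_m$. Elements of $I$ vanish at $t=0$, so the values of elements of $R_m$ lie in $p^{\lceil m/2\rceil}\Lambda$.
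\end{proof}

\begin{corollary}\label{cor:primitive}
Suppose that $r+1$ is prime and that the prime $p\ge r$ is a primitive root modulo $r+1$. Then, for all $\gamma_1,\gamma_2,\gamma_3\in\{H,\dots,H^r\}$, the invariant
\[
\big\langle(H^2)^{\times m_2},\dots,(H^r)^{\times m_r},\gamma_1,\gamma_2,\gamma_3\big\rangle_d
\]
is divisible by $p^{\lceil m/2\rceil}$, where $m=\sum_a\lfloor m_a/p^r\rfloor$.
\end{corollary}

\begin{proof}
Fix $a$ with $2\le a\le r$. Put $a_0=a$, and put $a_{k+1}=b(a_k)$ as long as $a_k\ne0$. Then $a_k-1\equiv p^k(a-1)\pmod n$, so $a_k=0$ for some $k\le r-1$.

Taking successive $p$-th powers in Proposition \ref{prop:delta}, we see that $D_a^{p^{k+1}}$ is an $\F_p[q]$-multiple of $D_{a_k}^p$ on $A$. Hence $D_a^{p^r}$ induces zero on $A$, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{example}
Let $r=p=3$. For $a=2$ we have $b=0$, so every count of rational space curves with at least $12$ line conditions is divisible by $3$. The first such count is the number $80160$ of twisted cubics meeting $12$ lines.

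For $a=3$ we have $e=1$, $b=3$ and $\kappa_3\equiv-1\pmod 3$. So the numbers $n_d$ of rational space curves of degree $d$ through $2d$ points satisfy $n_{d+3}\equiv-n_d\pmod3$ for $d\ge3$. For instance, $n_3=1$ and $n_6=2576$.
\end{example}

\section{Plane curves}\label{sec:plane}

From now on $r=2$. Throughout this section $p\ne3$. We write $t=t_2$ and $D=D_2$, so that
\[
\Gamma=\sum_{d\ge1}N_d\,q^d\frac{t^{3d-1}}{(3d-1)!} .
\]

\subsection{Computation of the multiplier}

\begin{lemma}\label{lem:dixon}
If $p\equiv2\pmod3$, then $\delta_2=D^{p^2}$. If $p=6f+1$, then we may take $\delta_2=D^{p^2}-\kappa q^TD^p$, with $T$ and $\kappa$ as in Theorem \ref{thm:main}(2).
\end{lemma}

\begin{proof}
Definition \ref{def:kappa} gives $3e+b=p+1$. In the first case $b=0$, and $D_0=0$.

In the second case $b=2$, $e=2f$ and $ep=T$. Moreover,
\[
-\kappa_2=[x^{-1}]\,\frac{(x^p-x)^2}{\prod_{j=0}^{2f}(x-j)^3} .
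\]
Over $\F_p$ we have $x^p-x=-(x-j)+(x-j)^p$. So this function has simple poles at $j=0,\dots,2f$, with residues $(-1)^j\big(j!\,(2f-j)!\big)^{-3}$. We sum them using Dixon's identity \cite{Di},
\[
\sum_{j=0}^{2f}(-1)^j\binom{2f}j^3=(-1)^f\frac{(3f)!}{(f!)^3},
\]
and obtain $\kappa_2\equiv\kappa\pmod p$.
\end{proof}

\subsection{Rational curves}

\begin{proposition}\label{prop:plane}
Item (1) of Theorem \ref{thm:main} holds, as do both congruences in item (2).
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:kummer} with $a=2$, together with Lemma \ref{lem:dixon}.

Let $p\equiv2\pmod3$. Take all $\gamma_i$ equal to $H^2$, with $s=3d-1-mp^2\ge3$. This gives $p^{\lceil m/2\rceil}\mid N_d$. With $m=1$ it covers all $d>(p^2+2)/3$. For $d=(p^2+2)/3$, take $m=1$ and the classes $H,H,H^2$. We get $p\mid d^2N_d$, and $p\nmid d$ when $p$ is odd.

Let $p\equiv1\pmod3$. Take the degree $d+mT$ and all $\gamma_i$ equal to $H^2$, with $s=3d-1-mp\ge3$. This gives the congruence modulo $p^{\lceil m/2\rceil}$. With $m=1$ it yields $N_{d+T}\equiv\kappa N_d\pmod p$ for $d>(p+2)/3$. For $d=(p+2)/3$, the classes $H,H,H^2$ give $(d+T)^2N_{d+T}\equiv\kappa d^2N_d\pmod p$. This suffices, since $p\mid T$ and $p\nmid d$.
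\end{proof}

\begin{example}
For $p=5$ the threshold in Theorem \ref{thm:main}(1) is $d\ge9$. It cannot be lowered, since $N_8=13525751027392$.

For $p=7$ we have $T=14$ and $\kappa\equiv-1$. The recursion \eqref{eq:rec} gives the following residues of $N_1,\dots,N_{17}$ modulo $7$:
\[
1,\ 1,\ 5,\ 4,\ 0,\ 4,\ 0,\ 2,\ 5,\ 6,\ 6,\ 0,\ 3,\ 0,\ 5,\ 3,\ 2 .
\]
The last entry agrees with $N_{17}\equiv-N_3$. The theorem determines all further residues. In particular, $7$ divides $N_d$ exactly when $d\equiv0$ or $5\pmod7$.
\end{example}

\subsection{Positive genus}
Let $N_{d,g}$ be the genus $g$ Gromov--Witten invariant of the plane with $3d-1+g$ point insertions. It counts the irreducible curves of degree $d$ and genus $g$ through that many general points \cite{Va}.

\begin{proposition}\label{prop:genus}
Fix $g\ge1$. For all but finitely many primes $p$, the following holds.
\begin{enumerate}
\item If $p\equiv2\pmod3$, then $p$ divides $N_{d,g}$ whenever $3d-1+g>p^2$.
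\item If $p\equiv1\pmod3$, then $N_{d+T,g}\equiv\kappa N_{d,g}\pmod p$ whenever $3d-1+g>p$, with $T$ and $\kappa$ as in Theorem \ref{thm:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_g=\sum_{d\ge1}N_{d,g}\,q^dt^{3d-1+g}/(3d-1+g)!$. Let $u_1,u_2,u_3$ be the eigenvalues of $U=3C_1-tC_2$, the operator of multiplication by the Euler field. Let
\[
\varepsilon_i=\prod_{j\ne i}\frac{U-u_j}{u_i-u_j}\,1,\qquad\Delta_i=(\varepsilon_i,\varepsilon_i)^{-1}
\]
be the idempotents and their inverse squared lengths for the Poincar\'e pairing. At $t=0$ we have $u_i=3\omega^iq^{1/3}$ and $\Delta_i=3\omega^{2i}q^{2/3}$, where $\omega$ is a primitive cube root of unity. Let $V$ be the matrix of the grading operator $H^c\mapsto(c-1)H^c$ in the orthonormal basis $\Delta_i^{1/2}\varepsilon_i$.

We use Givental's formula \cite{Gi}, proved for homogeneous semisimple theories by Teleman \cite{Te}, in the following form. The entries of each coefficient $\mathsf R_k$ of the $R$-matrix are polynomials over $\mathbb Q$ in the entries of $V$ and the $(u_i-u_j)^{-1}$. For $g\ge2$, the series $F_g$ is, up to an additive constant, a polynomial over $\mathbb Q$ in the $\Delta_i^{\pm1/2}$ and the entries of finitely many $\mathsf R_k$. For $g=1$,
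\[
DF_1=\sum_i\Big(\tfrac12(\mathsf R_1)_{ii}\,Du_i+\tfrac1{48}\Delta_i^{-1}D\Delta_i\Big).
\]

Let $p\ge5$ divide none of the finitely many denominators that occur for the given $g$. Put $\Lambda'=\Z_{(p)}[e^{\pi\sqrt{-1}/6}][q^{\pm1/3}]$, and define $\HH'$ like $\HH$, with coefficients in $\Lambda'$. By Hensel's lemma for the order of vanishing at $t=0$, the series $u_i$, $(u_i-u_j)^{-1}$, $\Delta_i^{\pm1/2}$ and the entries of $V$ all lie in $\HH'$.

The operator $\delta_2$ is a $\Lambda'$-linear derivation of $\HH'/p\HH'$ commuting with $D$. Its kernel is a subring, stable under $D$ and under inversion of units. If a polynomial $h$ has coefficients in this kernel, $h(u)=0$, and $h'(u)$ is a unit, then $u$ lies in the kernel too, since $h'(u)\,\delta_2u=0$.

By Proposition \ref{prop:delta}, the kernel contains the entries of $U$. It therefore contains all the series listed above, and hence $D^kF_g$ for all $k\ge1$. Evaluating $\delta_2D^kF_g$ at $t=0$ and using Lemma \ref{lem:dixon} gives both statements.
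\end{proof}

\section{Negative result}\label{sec:negative}

For $p\equiv1\pmod3$, the congruence $N_{d+T}\equiv\kappa N_d$ alone does not exclude that $N_d$ vanishes modulo $p$ for all $d>p/3$. We now rule this out, and then treat the prime $3$. The two propositions below complete the proof of Theorem \ref{thm:main}.

\begin{proposition}
If $p\equiv1\pmod3$, then $p\nmid N_d$ for some $d>p/3$, and consequently for all $d$ in an infinite arithmetic progression.
\end{proposition}

\begin{proof}
Suppose that $p\mid N_d$ for all $d>p/3$. Every coefficient of every entry of $D^pC_c$ is an integer multiple of some $N_dq^d$ with $3d-1\ge p$. Hence $D^pC_c=0$ over $\bar A$ for all $c$.

Apply Lemma \ref{lem:pole}(2) over $\bar A$ to the operator $L_2$ of Lemma \ref{lem:L}. We find that $w_2$ vanishes over $\bar A$. But $w_2(0)=\kappa q^{2f}H^2$ by Lemmas \ref{lem:L} and \ref{lem:dixon}, and $\kappa$ is prime to $p$ because $3f<p$. This is a contradiction.

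Thus $p\nmid N_d$ for some $d>p/3$. By Proposition \ref{prop:plane}, we then have $N_{d+kT}\equiv\kappa^kN_d\not\equiv0\pmod p$ for all $k\ge0$.
\end{proof}

\begin{proposition}
For all $d\ge1$ we have $dN_d\equiv(-1)^{d-1}d^{d-2}\pmod3$. In particular, $3\nmid N_d$ whenever $3\nmid d$.
\end{proposition}

\begin{proof}
Let $d\ge2$. By Lucas' theorem, the two binomial coefficients in \eqref{eq:rec} are congruent modulo $3$ to $-\binom{d-2}{i-1}$ and $\binom{d-2}{i-1}$, respectively. Symmetrizing in $i$ and $j$, we obtain
\[
N_d\equiv-d\sum_{i+j=d}\binom{d-2}{i-1}i^2j\,N_iN_j\equiv d^2\sum_{i+j=d}\binom{d-2}{i-1}(iN_i)(jN_j)\pmod3 .
\]
Since $d^3\equiv d$, the numbers $Y_d=dN_d$ satisfy
\begin{equation}\label{eq:three}
Y_1=1,\qquad Y_d\equiv d\sum_{i+j=d}\binom{d-2}{i-1}Y_iY_j\pmod3 .
\end{equation}

Let $\tau_d=d^{d-2}$ be the number of trees on $d$ labelled vertices. Counting trees with one oriented edge gives $2(d-1)\tau_d=\sum_{i+j=d}\binom di\,ij\,\tau_i\tau_j$, that is,
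\[
2\tau_d=d\sum_{i+j=d}\binom{d-2}{i-1}\tau_i\tau_j .
\]
Hence the numbers $(-1)^{d-1}\tau_d$ also satisfy \eqref{eq:three}, which determines a sequence modulo $3$.
\end{proof}

\end{document}
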